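\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varpi}
\newcommand{\bvp}{\overline{\varpi}}
\newcommand{\bh}{\overline{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}

\title{Inhibition Changes the Scaling Limits of\\ Heavy-Tailed Hawkes Processes}
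\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nearly critical linear Hawkes processes with tail index $\alpha\in(1/2,1)$ converge to the rough Heston variance process or, on longer time scales, to an inverse Gaussian clock. We prove that arbitrarily weak inhibition destroys both limits. For a class of signed kernels with positive-part intensity, the Jaisson--Rosenbaum scaling gives rough Heston if and only if the kernel is nonnegative. Every other kernel in the class gives one and the same limit, an instantaneously reflected rough square-root process. We show that this process is the unique solution in law of a reflected Volterra equation that spends no time at zero. Its zero set has dimension $H+1/2$, where $H=\alpha-1/2$, and its reciprocal is locally integrable when $H<1/6$. In the calendar-collapse regime, where nonnegative kernels give the inverse Gaussian subordinator of Wang--Xu--Zhu (arXiv:2610.10525), inhibition makes the normalized count diverge. It also moves the critical point: with zero baseline and net branching ratio slightly below one, a single event starts everlasting activity with positive probability. The proofs rest on a renormalization inequality for the truncated part of the intensity and on a capacity argument for uniqueness.
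\end{abstract}

\section{Introduction}

Let $N$ be a simple point process on $\R_+$, and write $N_t:=N(0,t]$. It is a Hawkes process with \textit{baseline} $\mu\ge0$, \textit{kernel} $h$ and \textit{net branching ratio} $a$ if $\int_0^\infty h=1$ and its predictable intensity is
\begin{equation}\label{eq:intro}
 \lambda_t=\Bigl(\mu+a\int_{(0,t)}h(t-s)\dd N_s\Bigr)^+ .
\end{equation}
When $h\ge0$, the positive part is inactive and $N$ is the linear process of \cite{Hawkes}, a superposition of independent families \cite{HO}. When $h$ takes a negative value, an event lowers the intensity at certain lags, and we say that $h$ has \textit{inhibition}. The families then interact through the positive part.

As $a\uparrow1$, linear Hawkes processes provide event-level foundations for stochastic volatility. Light-tailed kernels lead to the Cox--Ingersoll--Ross diffusion \cite{JR15}. Kernels of order $t^{-1-\alpha}$, with $\alpha\in(1/2,1)$, lead to the variance process of the rough Heston model \cite{JR16,EFR,ER}, and the intensity itself converges \cite{HXZ}. This is the standard microscopic explanation of rough volatility \cite{GJR}. If the observation window is much longer than the life of a large family, each such family becomes a jump. Wang, Xu and Zhu \cite{WXZ} call this \textit{calendar collapse}. For delays of finite mean they prove convergence to a multitype inverse Gaussian (IG) subordinator, whose scalar version also arises at the boundary of hyper-rough models \cite{AAR}. General theories of the linear limits are developed in \cite{Xu,Zit}.

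All of these results require $h\ge0$. Kernels estimated from order-book data have power-law tails, but some also take negative values \cite{BJM}, and in estimation a signed model is commonly treated as linear when truncation is rare \cite{BaM}. The mathematical work on inhibition mainly concerns stability and fluctuations away from criticality \cite{BM,CGMT,CCC}. Even stationarity is undecidable for general signed networks \cite{BK}. It is natural to ask whether the linear limits are universal, so that a small negative part of the kernel can be ignored once the net branching ratio and the tail are fixed.

The present paper shows that it cannot be ignored, and identifies what happens instead. Put $K(t)=t^{\alpha-1}/\Gamma(\alpha)$. In the scaling of \cite{JR16}, the limiting intensity solves
\begin{equation}\label{eq:intro-limit}
 V_t=v_0+\int_0^tK(t-s)\bigl[(\eta-bV_s)\dd s+\sqrt{V_s}\dd W_s+\dd L_s\bigr],
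\end{equation}
where $L$ is nondecreasing and grows only when $V=0$. Rough Heston is the solution with $L=0$. It has an atom at zero at every positive time \cite{FGW,BJ}. Inhibition selects the solution that spends no time at zero. This solution does not depend on the size or the shape of the inhibition.

We outline the mechanism. Write $\lambda=x^+$, where $x$ is the expression in parentheses in \eqref{eq:intro}. Then $\lambda=x+x^-$, so truncation acts as additional immigration. We call $\cE_t=\int_0^tx_s^-\dd s$ the \textit{excess}. A burst of duration $\ell$ needs an input of order $\ell^\alpha$ and contains about $\ell^{2\alpha}$ events. Through the tail of the kernel it sends an input of order $\ell^{2\alpha}\cdot\ell^{-\alpha}=\ell^\alpha$ into the quiet period that follows it. There this input starts smaller bursts, which produce excess of their own. A given scale receives a comparable contribution from every larger scale. Consequently the excess of a burst, measured in its natural unit $\ell^\alpha$, cannot remain small as $\ell$ grows.

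The limit cannot be identified by the usual affine transform formula, since $L$ is not a prescribed input. We instead place any solution that spends no time at zero below a solution with a canonical law. Their difference can be created only on the zero set of the smaller solution. We show that this set is too small to create it. The argument is modeled on the classical fact that a set of finite $\alpha$-dimensional measure has zero $\alpha$-capacity \cite[Chapter~8]{Mattila}.

Our main contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:intro-limit} has exactly one solution in law that spends no time at zero (Theorem~\ref{thm:wellposed}). We find the dimension of its zero set and the threshold for integrability of its negative powers (Corollary~\ref{cor:zeros}).
\item Under \eqref{eq:A1}--\eqref{eq:A2} below, the rescaled intensity converges to rough Heston if $h\ge0$, and to this reflected process otherwise (Theorem~\ref{thm:main}).
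\item In the calendar-collapse regime, the IG limit holds if and only if $h\ge0$ (Theorem~\ref{thm:IG}).
\item With inhibition, activity sustains itself at net branching ratios strictly below one (Theorem~\ref{thm:survival}).
\end{enumerate}

Several ideas have precedents. Penalization is a standard way to construct reflected stochastic heat equations \cite{NP}. The sensitivity of equations with square-root noise to a drift on their zero set appears in \cite{BMS}, and the abundance of very small densities for super-Brownian motion in \cite{MMP}. Selecting a solution by the absence of sojourn at the zeros of the noise coefficient goes back to \cite{ES}. The singular Riccati solution, a multiple of $t^{-\alpha}$, underlies the formula for the atom in \cite{FGW}. Our last induction follows the scheme of Newman and Schulman \cite{NS} for long-range percolation.

The paper is organized as follows. Section~\ref{sec:model} states the model and the results. Section~\ref{sec:tight} proves tightness and shows that all limit points solve \eqref{eq:intro-limit}. Section~\ref{sec:unique} proves uniqueness. Section~\ref{sec:scales} contains the renormalization argument and completes the proof of the limit theorem. Section~\ref{sec:collapse} treats calendar collapse and survival, and Section~\ref{sec:conclusion} concludes.

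\section{Model and main results}\label{sec:model}

Fix $\alpha\in(1/2,1)$, and set $H:=\alpha-1/2$ and
\[
 K(t):=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad
 \bvp(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \vp:=-\bvp{}'.
\]
Thus $K*\bvp=1$. Kernels vanish on $(-\infty,0)$, and convolutions are taken over $[0,t)$. We assume that $h\in C^2(\R_+;\R)$ satisfies
\begin{equation}\label{eq:A1}
 \int_0^\infty h=1,\qquad h(t)\sim\vp(t)\ \ (t\to\infty),\qquad
 |h^{(j)}(t)|\le C(1+t)^{-1-\alpha-j},\quad j=0,1,2.
\end{equation}
Any other positive tail constant reduces to this one by a change of time unit. Let $\bh(t):=\int_t^\infty h$, and let $R:=\sum_{n\ge1}h^{*n}$ be the resolvent. To exclude oscillatory instabilities, we also assume
\begin{equation}\label{eq:A2}
 \bh(t)>0\quad(t\ge0),\qquad \kappa:=\int_0^\infty R(t)^-\dd t<1.
\end{equation}
Both assumptions are in force throughout.

\begin{remark}\label{rem:examples}
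Condition \eqref{eq:A2} is automatic for a nonnegative kernel $h_0$ satisfying \eqref{eq:A1}. It also holds for $h_0+\eps\varphi$ whenever $\varphi\in C^2(\R_+)$ has compact support and integral zero and $\eps$ is small; see Section~\ref{sec:resolvent}. If $h_0$ vanishes at a point where $\varphi<0$, we obtain kernels with arbitrarily weak inhibition. For example, one may take for $h_0$ a normalized and rescaled version of $t(1+t)^{-2-\alpha}$, with $\varphi(0)<0$.
\end{remark}

A \emph{state} is a triple $(a,\mu,\nu)$, where $a\in[1/2,1]$, $\mu\ge0$, and the history $\nu$ is a nonnegative measure on $(-\infty,0]$ that integrates $(1+|s|)^{-1-\alpha}$. We put $r:=1-a$ and $\dd N:=\nu$ on $(-\infty,0]$. The Hawkes process started from this state has intensity
\[
 \lambda_t=x_t^+,\qquad x_t:=\mu+a\int_{(-\infty,t)}h(t-s)\dd N_s,\qquad t>0.
\]
It is constructed by thinning a Poisson measure \cite{BM}. It is dominated by a linear Hawkes process with bounded kernel and bounded baseline, so $N_t=N(0,t]$ has all moments. After a finite stopping time it evolves as the process started from the shifted history. Its martingale and its excess are
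\[
 M_t:=N_t-\int_0^t\lambda_s\dd s,\qquad \cE_t:=\int_0^tx_s^-\dd s .
\]

We next define the limit. Fix $v_0,b\ge0$ and $\eta>0$. A \emph{solution} is a triple $(V,M,L)$ of continuous adapted processes on some filtered probability space, where $V\ge0$, $M$ is a local martingale, $L$ is nondecreasing, $M_0=L_0=0$, and
\begin{equation}\label{eq:limit}
 V=v_0+K*\bigl((\eta-bV)\dd t+\dd M+\dd L\bigr),\qquad
 \langle M\rangle=\int_0^\cdot V_s\dd s,\qquad \int_0^\infty V_s\dd L_s=0 .
\end{equation}
By \cite[Theorem~6.1]{ALP}, there is exactly one solution in law with $L=0$. It is the \emph{rough Heston variance process}. We call a solution \emph{instantaneously reflected} if $\Leb\{t:V_t=0\}=0$ almost surely. Rough Heston does not have this property, because $\Pb(V_t=0)>0$ for all $t>0$ \cite{FGW,BJ}.

\begin{theorem}\label{thm:wellposed}
Equation \eqref{eq:limit} has an instantaneously reflected solution, and its law is unique.
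\end{theorem}

We call this solution the \emph{reflected rough square-root process}. To state the limit theorem, consider states $(a_T,\mu_T,\nu_T)$ with $r_T=1-a_T$ and
\begin{equation}\label{eq:rough-scaling}
 b_T:=T^\alpha r_T\to b,\qquad \eta_T:=T^{1-\alpha}\mu_T\to\eta,\qquad
 \nu_T(\dd s)=v_0T^{2H}\dd s .
\end{equation}
The case $v_0=0$ is the empty history of \cite{JR16}. For the corresponding Hawkes processes, take right-continuous versions of
\[
 V_t^T:=T^{-2H}\lambda_{Tt},\qquad M^T_t:=T^{-\alpha}M_{Tt},\qquad L^T_t:=T^{-\alpha}\cE_{Tt}.
\]

\begin{theorem}\label{thm:main}
Under \eqref{eq:rough-scaling}, as $T\to\infty$,
\[
 \bigl(V^T,M^T,L^T,T^{-2\alpha}N_{T\cdot}\bigr)\Longrightarrow\Bigl(V,M,L,\int_0^\cdot V_s\dd s\Bigr)
\]
in $\mathbb D(\R_+,\R^4)$ with the $J_1$ topology. If $h\ge0$, then $L=0$ and $V$ is the rough Heston variance process. If $h$ has inhibition, then $(V,M,L)$ is the instantaneously reflected solution of \eqref{eq:limit}.
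\end{theorem}

The two limits have quite different zero sets.

\begin{corollary}\label{cor:zeros}
Let $(V,M,L)$ be instantaneously reflected, let $t>0$, and put $p_H:=(1-2H)/(4H)$. Almost surely, $\int_0^tV_s^{-p}\dd s<\infty$ for $0<p<p_H$. The event $\{L_t>0\}$ has positive probability. Almost surely on this event, the integral is infinite for $p>p_H$, and $\{s\le t:V_s=0\}$ has Hausdorff dimension $H+1/2$.
\end{corollary}

In particular, $1/V$ is locally integrable when $H<1/6$, a range that contains the empirical value $H\approx0.1$ of \cite{GJR}. A constant nonzero excess return then has a pathwise square-integrable market price of risk. In rough Heston, the atom at zero rules this out.

The next result concerns the calendar-collapse regime. For our kernels, it is given by $T^\alpha r_T\to\infty$.

\begin{theorem}\label{thm:IG}
Suppose that the history is empty, $r_T\to0$, $T^\alpha r_T\to\infty$, and $T\mu_Tr_T\to\vartheta\in(0,\infty)$.
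\begin{enumerate}[label=\textup{(\roman*)}]
\item If $h\ge0$, then $r_T^2N_{T\cdot}$ converges in the $M_1$ topology to the IG subordinator with Laplace exponent $\vartheta(\sqrt{1+2u}-1)$.
\item If $h$ has inhibition, then $r_T^2N_{Tt}\to\infty$ in probability for every $t>0$.
\end{enumerate}
\end{theorem}

Part (i) is a short adaptation of \cite{WXZ}, included for comparison. For $h\ge0$ and $a<1$, every family is finite and the long-run mean rate is $\mu/(1-a)$. Inhibition changes both facts.

\begin{theorem}\label{thm:survival}
If $h$ has inhibition, there are $a_*<1$ and $c>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $a\in[a_*,1]$, $\mu=0$ and $\nu=\delta_0$, we have $\Pb(N_\infty=\infty)>0$.
\item For $a\in[a_*,1)$, every $\mu>0$ and every history,
\[
 \liminf_{t\to\infty}\frac{\E[N_t]}t\ge c\,(1-a)^{-2H/\alpha}.
\]
\end{enumerate}
\end{theorem}

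Below, $c$ and $C$ are positive constants that may change from line to line, and $\|f\|_t:=\sup_{[0,t]}|f|$.

\section{Tightness and the reflected equation}\label{sec:tight}

This section shows that every limit point under \eqref{eq:rough-scaling} solves \eqref{eq:limit}. It applies with or without inhibition.

\subsection{The signed resolvent}\label{sec:resolvent}

We first check that the resolvent has the same large-scale behavior as for a nonnegative kernel.

\begin{lemma}\label{lem:resolvent}
The functions $R$ and $R'$ are bounded on $\R_+$, $R'\in L^2(\R_+)$, and $R(t)\sim K(t)$ as $t\to\infty$. Moreover, $\int_\R(R(u+\delta)-R(u))^2\dd u\le C\delta^{2H}$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Hats denote Laplace transforms. On $\operatorname{Re}z\ge0$, assumption \eqref{eq:A1} and dominated convergence give $1-\widehat h(z)\sim z^\alpha$ as $z\to0$. Integration by parts, after splitting the integral at $1/|z|$ when $z$ is small, gives
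\[
 |\widehat h(z)|+|z\widehat h(z)-h(0)|\le C|z|^{-1},\qquad
 |\partial_z\widehat h(z)|\le C\min(|z|^{\alpha-1},|z|^{-2}).
\]
For large $\operatorname{Re}z$ we have $\widehat R=\widehat h/(1-\widehat h)$. The denominator equals $z\int_0^\infty e^{-zt}\bh(t)\dd t$, which is positive for real $z>0$. By Landau's theorem, the abscissa of convergence of the transform of $R^+$ is a singular point. Since $R^-$ is integrable, $\widehat R$ therefore converges absolutely on $\operatorname{Re}z>0$. For small $\eps$,
\[
 |\widehat R(\eps+\mathrm i\omega)|\le\widehat R(\eps)+2\kappa\le C\eps^{-\alpha}.
\]
A zero of $1-\widehat h$ at $\mathrm i\omega\ne0$ would make the left side at least $c/\eps$. Hence
\begin{equation}\label{eq:nyquist}
 |1-\widehat h(z)|\ge c\min(|z|^\alpha,1),\qquad\operatorname{Re}z\ge0 .
\end{equation}
It follows that $|\widehat R|\le C|z|^{-\alpha}$, $|\partial_z\widehat R|\le C|z|^{-1-\alpha}$ and $|z\widehat R-h(0)|\le C/(1+|z|)$. Plancherel's theorem gives the two $L^2$ assertions. Since $t^{-\alpha}\widehat R(w/t)\to w^{-\alpha}$ locally uniformly on $\operatorname{Re}w>0$, Laplace inversion and dominated convergence give
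\[
 t^{1-\alpha}R(t)=-\frac1{2\pi\mathrm i}\int_{\operatorname{Re}w=1}e^w\,t^{-1-\alpha}(\partial_z\widehat R)(w/t)\dd w\longrightarrow\frac1{\Gamma(\alpha)}.
\]
Thus $R$ is bounded, and so is $R'=h'+h(0)R+h'*R$.
\end{proof}

To justify Remark~\ref{rem:examples}, note that $|\widehat\varphi(z)|\le C\min(|z|,1)$. Thus \eqref{eq:nyquist} and the last limit hold for $h_0+\eps\varphi$, uniformly for small $\eps$. The resolvents are therefore positive beyond a fixed time. Before that time they converge uniformly to the nonnegative resolvent of $h_0$, so $\kappa\to0$ as $\eps\to0$. Positivity of the tail integral for small $\eps$ is clear.

\subsection{A Volterra reflection problem}

Under \eqref{eq:rough-scaling}, the history contributes $a_Tv_0T^{2H}\bh$ to $x$. We have $a\dd N=(x+x^--r\lambda)\dd t+a\dd M$ and $\bh+R*\bh=1$. Solving the resulting renewal equation for $x^T_t:=T^{-2H}x_{Tt}$ gives
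\begin{equation}\label{eq:skorokhod}
 x^T=f^T+R_T*\dd L^T,\qquad \dd L^T=T^\alpha(x^T)^-\dd t,
\end{equation}
where $R_T(t):=T^{1-\alpha}R(Tt)$ and
\begin{equation}\label{eq:fT}
 f^T:=a_Tv_0+T^{-2H}\mu_T+R_T*(\eta_T-b_TV^T)+a_TR_T*\dd M^T .
\end{equation}

Equation \eqref{eq:skorokhod} has a deterministic a priori bound. Put $m_t:=\|(x^T)^-\|_t$ and $w:=K(\cdot+1/T)*\dd L^T$. By \eqref{eq:A2} and Lemma~\ref{lem:resolvent}, for every $\eps>0$,
\begin{equation}\label{eq:compare}
 R_T^-*\dd L^T\le\kappa m,\qquad |R_T*\dd L^T-w|\le\eps w+C_\eps m .
\end{equation}
The first inequality gives $(1-\kappa)m_t\le\|f^T\|_t$. The second then gives $w_t\le C\|f^T\|_t$ on $\supp\dd L^T$, and $w$ is nonincreasing off this support. Therefore
\begin{equation}\label{eq:apriori}
 \|x^T\|_t+\|w\|_t+K(t+1)L^T_t\le C\|f^T\|_t .
\end{equation}

We will use two elementary properties of $K*\sigma$, for a locally finite measure $\sigma\ge0$. It is lower semicontinuous. Also, its value at $t>0$ is the limit of its averages over $[t-\delta,t]$. Indeed, the corresponding averages of $K(\cdot-s)$ are at most $CK(t-s)$, so dominated convergence or Fatou's lemma applies.

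The next lemma covers both \eqref{eq:skorokhod} and the penalized equations of Section~\ref{sec:unique}.

\begin{lemma}\label{lem:stability}
Let $f_n$ be c\`adl\`ag and converge locally uniformly to a continuous $f$ with $f(0)\ge0$. Let $L_n$ be continuous and nondecreasing, with $\dd L_n\to\dd L$ vaguely on $\R_+$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x_n=f_n+K(\cdot+\eps_n)*\dd L_n$ with $0\le\eps_n\to0$, $x_n^-\to0$ in $L^1_{\rm loc}$, and $x_n^+\1_{\supp\dd L_n}\to0$ locally uniformly.
\item $(x_n,f_n,L_n)$ satisfies \eqref{eq:skorokhod} with $T=T_n\to\infty$.
\end{enumerate}
Then $\dd L$ has no atoms, $V:=f+K*\dd L$ is continuous and nonnegative, $V=0$ on $\supp\dd L$, and $x_n\to V$ locally uniformly.
\end{lemma}

\begin{proof}
Work on a compact interval. In both cases the kernels converge to $K$ in $L^1$, so $x_n\to V$ in $L^1$; see \cite[Lemma~3.3]{WXZ}. Also $x_n^-\to0$ in $L^1$. Taking left averages shows that $V\ge0$ everywhere.

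In case (b), let $m_n:=\sup x_n^-$, and choose $t_n$ with $x_n(t_n)^-=m_n+o(1)$. Along a subsequence, $t_n\to t$. Vague convergence gives $\liminf(R_{T_n}^+*\dd L_n)(t_n)\ge(K*\dd L)(t)\ge-f(t)$. Hence $x_n(t_n)\ge-\kappa m_n-o(1)$, which forces $m_n\to0$. By \eqref{eq:compare} and \eqref{eq:apriori}, a uniformly small change of $f_n$ reduces (b) to (a).

In case (a), the convolution is nonincreasing off $\supp\dd L_n$. Let $\omega$ be the modulus of continuity of $f$. Considering the last point of the support in $[s,t]$, if there is one, gives
\begin{equation}\label{eq:onesided-n}
 x_n(t)\le x_n(s)^++\omega(t-s)+o(1),\qquad s\le t,
\end{equation}
uniformly. Pass to the limit almost everywhere and take left averages. Using $x_n(0)\to f(0)$ when $s=0$, we get $V(t)\le V(s)+\omega(t-s)$ for all $s\le t$. Thus $V$ is bounded, and $\dd L$ has no atoms. This inequality and lower semicontinuity give right-continuity. The inequality also gives existence of left limits, and these equal $V$ by the averaging property.

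Finally, let $t_n\to t$. Vague convergence gives $\liminf x_n(t_n)\ge V(t)$. Averaging \eqref{eq:onesided-n} over $s$ just before $t$, or taking $s=0$ if $t=0$, gives $\limsup x_n(t_n)\le V(t)$. This proves uniform convergence. Every point of $\supp\dd L$ is a limit of points of $\supp\dd L_n$, so $V$ vanishes there.
\end{proof}

It remains to control the stochastic convolution in \eqref{eq:fT}.

\begin{proposition}\label{prop:tight}
Under \eqref{eq:rough-scaling}, the family $(V^T,M^T,L^T)$ is $C$-tight as $T\to\infty$, and every limit point is a solution of \eqref{eq:limit}.
\end{proposition}

\begin{proof}
Fix a horizon $t$ and $p>2/H$, and put $Z:=1+\E\|V^T\|_t^{p/2}$. The martingale $M^T$ has bracket $\int V^T$ and jumps of size $T^{-\alpha}$. Let $\phi$ be deterministic with $\|\phi\|_{L^2}\le C\delta^H$ and $\|\phi\|_\infty\le CT^{1-\alpha}$, where $1/T\le\delta\le t+1$. Kunita's inequality gives
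\begin{equation}\label{eq:kunita}
 \E\Bigl\|\int_0^\cdot\phi\dd M^T\Bigr\|_t^p
 \le C\bigl(\delta^{pH}+T^{-2H(p-2)}\delta^{2H}\bigr)Z\le C\delta^{pH}Z .
\end{equation}
By Lemma~\ref{lem:resolvent}, this applies to the increments of $u:=R_T*\dd M^T$ on the grid $T^{-1}\mathbb Z$. By Kolmogorov's criterion, the linear interpolation of $u$ has an $H/2$-H\"older norm whose $p$-th moment is at most $CZ$. Within a grid cell,
\[
 u_{s'}-u_s=R_T(0)(M^T_{s'}-M^T_s)+\int_s^{s'}(R_T'*\dd M^T)_y\dd y .
\]
Apply \eqref{eq:kunita} with $\delta=1/T$ to $R_T(0)$ times the indicator of the cell, and to $T^{-1}R_T'(y-\cdot)$. Summing over the cells, the uniform interpolation error has $p$-th moment at most $CT^{1-pH}Z$.

The drift in \eqref{eq:fT} is controlled by the Cauchy--Schwarz inequality. Together with \eqref{eq:apriori}, these estimates give, locally uniformly in $t$,
\[
 \E\|V^T\|_t^p\le C+C\,\E\|V^T\|_t^{p/2}+C\int_0^t\E\|V^T\|_s^p\dd s .
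\]
Young's and Gronwall's inequalities bound these moments uniformly in $T$. Hence $f^T$ and $M^T$ are $C$-tight, and $\dd L^T$ is vaguely tight. Skorokhod representation and Lemma~\ref{lem:stability}(b) give subsequential limits with $V=f+K*\dd L$ and $\int V\dd L=0$. By the moment bounds, $M$ and $M^2-\int V$ are martingales for the joint natural filtration. Finally, integrate \eqref{eq:fT} in time and pass to the limit. The stochastic Fubini theorem gives
\begin{equation}\label{eq:f}
 f=v_0+K*\bigl((\eta-bV)\dd t+\dd M\bigr).\qedhere
\end{equation}
\end{proof}

Similar bounds hold for an arbitrary solution of \eqref{eq:limit}. Define $f$ by \eqref{eq:f}. By the averaging property, $V=f+K*\dd L$ at all times. The last-point argument gives
\begin{equation}\label{eq:onesided}
 V_{t'}\le V_t+[f]\,(t'-t)^{H/2},\qquad t\le t',
\end{equation}
where $[f]$ is the $H/2$-H\"older seminorm on the compact interval under consideration. After localization, the Burkholder, Kolmogorov and Gronwall inequalities show as above that $\|V\|_t$, $[f]$ and $L_t$ have all moments.

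\section{Uniqueness of instantaneous reflection}\label{sec:unique}

We first obtain a lower and an upper bound on the growth of $L$. We then construct a dominating solution and use the two bounds to show that domination is equality.

\subsection{Explicit exponential martingales}

For $\theta\in(0,\infty]$, set
\[
 F_\theta(t):=\frac1{\theta^{-1}+t^{2H}},\qquad \psi_\theta:=KF_\theta,\qquad
 \rho_\theta:=-(\bvp*\psi_\theta)' .
\]
The function $\psi_\theta$ decreases in $t$, and increases in $\theta$ to $\psi_\infty(t)=t^{-\alpha}/\Gamma(\alpha)$. If $Y$ has the $\mathrm{Beta}(\alpha,1-\alpha)$ law, then $\bvp*\psi_\theta(t)=\E F_\theta(tY)$. Hence
\[
 \rho_\theta(t)=2H\,\Gamma(\alpha)^2K(t)^2\,\E\bigl[Y^{2H}F_\theta(tY)^2\bigr].
\]
We have $F_\theta(t)\le F_\theta(tY)\le Y^{-2H}F_\theta(t)$ and $\E Y^{-2H}<\infty$. Thus there are constants $c_1,c_2>0$, independent of $\theta$, with
\begin{equation}\label{eq:riccati}
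 c_1\psi_\theta^2\le\rho_\theta\le c_2\psi_\theta^2 .
\end{equation}
These inequalities take the place of the Riccati--Volterra equation.

Let $V\ge0$ be continuous and satisfy $V=v_0+K*(\eta\dd t+\dd M+\dd D)$. Here $\langle M\rangle=\int V$, the process $D$ is continuous, adapted and of finite variation, and $K*|\dd D|$ is finite. We allow $\eta=0$. For a solution of \eqref{eq:limit}, $D=L-b\int V$. Extend $V$ by $v_0$ to negative times, and define
\[
 z_s(y):=\eta+\int_{-\infty}^s\vp(y-u)V_u\dd u\quad(y>s),\qquad
 \Theta_s(\ell):=\ell^{-\alpha}\int_s^{s+\ell}z_s(y)\dd y .
\]
For fixed $t$ and $s<t$, put $\Psi^\theta_s:=\int_s^t\psi_\theta(t-y)z_s(y)\dd y\ge0$.

Let $u<s<t$. Split the integral $\int_u^t\psi_\theta(t-y)\bvp(y-u)\dd y$ at $s$ and differentiate in $t$. This gives
\[
 \int_s^t\psi_\theta(t-y)\vp(y-u)\dd y
 =\psi_\theta(t-s)\bvp(s-u)+\int_u^s\psi_\theta'(t-y)\bvp(y-u)\dd y+\rho_\theta(t-u).
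\]
Integrate against $V_u\dd u$ over $[0,s]$. With $J:=\bvp*V$, integration by parts yields
\begin{equation}\label{eq:identity}
 \int_s^t\psi_\theta(t-y)\int_0^s\vp(y-u)V_u\dd u\dd y
 =\int_0^s\psi_\theta(t-u)\dd J_u+\int_0^s\rho_\theta(t-u)V_u\dd u .
\end{equation}
Since $\dd J=(\eta+v_0\bvp)\dd t+\dd M+\dd D$, we obtain
\begin{equation}\label{eq:Psi}
 \dd\Psi^\theta_s=\psi_\theta(t-s)(\dd M_s+\dd D_s)+\rho_\theta(t-s)V_s\dd s .
\end{equation}

The function $P_{s,t}(u):=\int_s^tK(t-y)\vp(y-u)\dd y$ is a probability density on $(-\infty,s)$, because $K*\bvp=1$. By scaling, it concentrates at $t$ as $s\uparrow t$. Hence $\Psi^\theta_s\to\theta V_t$ when $\theta<\infty$. The stochastic exponential of $-c_1\int\psi_\theta(t-u)\dd M_u$ is a supermartingale. Combining this with \eqref{eq:riccati} and \eqref{eq:Psi} gives, for $\theta<\infty$,
\begin{equation}\label{eq:super}
 \E\Bigl[\exp\Bigl\{-c_1\theta V_t+c_1\int_s^t\psi_\theta(t-u)\dd D_u
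 +\frac{c_1^2}2\int_s^t\psi_\theta(t-u)^2V_u\dd u\Bigr\}\Bigm|\cF_s\Bigr]\le e^{-c_1\Psi^\theta_s}.
\end{equation}

The first consequence relates the zero set to small values of $\Theta$, and shows that instantaneous reflection forces $L$ to grow.

\begin{lemma}\label{lem:forward}
Let $(V,M,L)$ be a solution.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $t>0$ and every sequence $\delta_j\downarrow0$, $\Theta_{t-\delta_j}(\delta_j)\to0$ almost surely on $\{V_t=0\}$.
\item If the solution is instantaneously reflected, then for every bounded stopping time $s$ and every $\ell>0$,
\begin{equation}\label{eq:forward}
 \E[L_{s+\ell}-L_s\mid\cF_s]\ge c\,\ell^\alpha e^{-C\Theta_s(\ell)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Letting $\theta\to\infty$ in \eqref{eq:super} gives
\[
 \E\Bigl[\1_{\{V_t=0\}}e^{-c_1b\int_s^t\psi_\infty(t-u)V_u\dd u}\Bigm|\cF_s\Bigr]\le e^{-c_1\Psi_s^\infty}.
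\]
Along $s=t-\delta_j$, the left side tends to $\1_{\{V_t=0\}}$ by martingale convergence. Moreover, $\Psi^\infty_{t-\delta}\ge\Theta_{t-\delta}(\delta)/\Gamma(\alpha)$.

(ii) Let $s$ be deterministic. By It\^o's formula and \eqref{eq:riccati}, the process $e^{-2c_2\Psi^\theta}+2c_2\int\psi_\theta(t-u)\dd L_u$ is a submartingale. Letting $\theta\to\infty$ gives
\[
 \Pb(V_t=0\mid\cF_s)+2c_2\,\E\Bigl[\int_s^t\psi_\infty(t-u)\dd L_u\Bigm|\cF_s\Bigr]\ge e^{-2c_2\Psi^\infty_s}.
\]
The first term vanishes for almost every $t$. Since $z_s$ is nonincreasing, Chebyshev's integral inequality gives $\Psi^\infty_s\le C\Theta_s(\ell)$ for $t\in[s+\ell/2,s+\ell]$. Integrating over these $t$ proves \eqref{eq:forward}. It extends to stopping times by discrete approximation from above.
\end{proof}

The second consequence is an upper bound that holds at all times simultaneously.

\begin{lemma}\label{lem:backward}
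Let $(V,M,L)$ be a solution and $t_0>0$. There is a square-integrable random variable $\Xi$ such that, almost surely, for all $t\le t_0$ and $\delta\le1/2$,
\begin{equation}\label{eq:backward}
 \int_0^t\frac{\dd L_s}{(t-s+\delta)^\alpha}+\int_0^t\frac{V_s\dd s}{(t-s+\delta)^{2\alpha}}
 \le\Xi\log\frac1\delta+C\delta^{-2H}V_t .
\end{equation}
The first integral is at most $\Xi\log(1/\delta)$ for all $t\le t_0$. At every zero $t\in(0,t_0]$ of $V$,
\begin{equation}\label{eq:average}
 \limsup_{\delta\downarrow0}\frac1{\log(1/\delta)}\int_\delta^1\Theta_t(\ell)\frac{\dd\ell}\ell\le C\,\Xi .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $\delta=2^{-j}$. Let $\Gamma_j(t)$ be the exponent on the left of \eqref{eq:super}, with $s=0$ and $\theta=\delta^{-2H}$. Then $Z:=\sum_j2^{-j}\int_0^{t_0+1}e^{\Gamma_j(t)}\dd t$ is integrable. Every interval $[t,t+\delta^4]$ contains a time $t'$ with $\Gamma_j(t')\le\log Z+5\log(1/\delta)$. By \eqref{eq:onesided}, $\theta V_{t'}\le\theta V_t+[f]$. Also $\psi_\theta(t'-s)\ge c(t-s+\delta)^{-\alpha}$ for $s<t$, and the term containing $b$ is at most $C\|V\|_{t_0+1}$ in absolute value. This proves \eqref{eq:backward} with
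\[
 \Xi:=C\bigl(1+\log^+Z+[f]+\|V\|_{t_0+1}\bigr).
\]
Applying it at the last point of $\supp\dd L\cap[0,t]$ gives the assertion about the first integral.

For $w>0$,
\[
 \int_\delta^\infty\frac{\bvp(w)-\bvp(w+\ell)}{\ell^{1+\alpha}}\dd\ell
 \le\frac C{w^\alpha(w+\delta)^\alpha}\le C\int_0^1\frac{y^{\alpha-1}\dd y}{(w+y\delta)^{2\alpha}},
\]
as one checks separately for $w\le\delta$ and $w>\delta$. Integrate against $V_{t-w}\dd w$ and use \eqref{eq:backward} with $y\delta$ in place of $\delta$. The contributions of $\eta$ and of $w>t$ are bounded in $\delta$. This proves \eqref{eq:average}.
\end{proof}

\subsection{A dominating solution}

We need a minimum principle. Suppose that $U$ is continuous, $U_0\ge0$, and $J:=\bvp*(U-U_0)$ is $C^1$ and nondecreasing on every interval where $U<0$. Then $U\ge0$. Indeed, \eqref{eq:identity} holds with $(K,0,U-U_0)$ in place of $(\psi_\theta,\rho_\theta,V)$. If $U<0$ on $[s,t]$, it gives
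\[
 U_t=\int_{-\infty}^sP_{s,t}(u)U_{u\vee0}\dd u+\int_s^tK(t-y)\dd J_y .
\]
This is impossible when $U_t=\min_{[0,t]}U<0$.

The next proposition compares an arbitrary solution with a fixed family of approximations.

\begin{proposition}\label{prop:coupling}
Let $(V',M',L')$ be a solution. There are laws $\mathbb Q_\eps$ on $C(\R_+)$, which depend on $(v_0,b,\eta)$ but not on this solution, with the following property. Every sequence $\eps\downarrow0$ has a subsequence along which $\mathbb Q_\eps$ converges to the law of a process $V$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(V,M,L)$ and a copy of $(V',M',L')$ are solutions for a common filtration, and $U:=V-V'\ge0$;
\item conditionally on the entire path of $(V',M',L')$, the process $M'':=M-M'$ is a martingale with bracket $\int U$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: penalization.} Fix $\eps\in(0,1)$ and $n\ge1$, and consider
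\begin{equation}\label{eq:U}
 U=2\eps+K*\bigl(-bU\dd t+\dd M''+\dd L-\dd L'\bigr),\qquad
 \dd L=n(2\eps-V'-U)^+\dd t .
\end{equation}
First take $\dd M''=\bigl(\sqrt{U^++1/j}-\sqrt{1/j}\bigr)\dd W$, where $W$ is an independent Brownian motion. The coefficients are Lipschitz, so Picard iteration gives a solution. With $V:=V'+U$ and $M:=M'+M''$,
\begin{equation}\label{eq:penalized}
 V=f+K*\dd L,\qquad f:=v_0+2\eps+K*\bigl((\eta-bV)\dd t+\dd M\bigr),\qquad \dd L=n(2\eps-V)^+\dd t .
\end{equation}
The last-point argument gives $f_t\le V_t\le v_0+2+2\|f\|_t$, and $\langle M\rangle$ has density at most $2V'+|V|$. As in Section~\ref{sec:tight}, all moments of $\|V\|_t$, $[f]$ and $L_t$ are therefore bounded uniformly in $j$, $n$ and $\eps$.

A weak limit as $j\to\infty$ solves \eqref{eq:U} and has two further properties. For the joint natural filtration, $M'$ and $M''$ are orthogonal martingales with brackets $\int V'$ and $\int U^+$. The martingale property of $M''$ persists when the entire path of $(V',M',L')$ is added to the filtration at time zero. Both properties are expressed by vanishing expectations of continuous functionals. By the moment bounds, they pass to this limit and to the limits below.

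Let $\zeta:=\inf\{t:V_t\le\eps\}$. On a subinterval of $[0,\zeta]$ where $U<0$, we have $V'>0$. There $L'$ and $M''$ are constant, and the remaining drift in \eqref{eq:U} is nonnegative. The minimum principle gives $U\ge0$ on $[0,\zeta]$. In particular, $\langle M\rangle=\int V$ on this interval.

\emph{Step 2: the law of $V_{\cdot\wedge\zeta}$ does not depend on $V'$.} Fix $t_0$. On $[0,\zeta\wedge t_0]$ the process $n(2\eps-V)^+/\sqrt V$ is bounded. By Girsanov's theorem, $V$ solves the rough Heston equation with initial value $v_0+2\eps$ on this interval, under an equivalent measure. The density is a functional of the stopped path of $V$, since \eqref{eq:penalized} determines $L$ and $M$ from $V$. Lipschitz approximation and the minimum principle, as in Step~1, extend the stopped process to a global nonnegative solution of the rough Heston equation. Its law is unique by \cite[Theorem~6.1]{ALP}, which proves the claim.

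\emph{Step 3: removal of the penalization.} Let $n\to\infty$ with $\eps$ fixed. Lemma~\ref{lem:stability}(a), applied to $V-2\eps$, shows that every limit point of $V$ is at least $2\eps$. Hence there is $n(\eps)\ge1/\eps$ for which $\Pb(\zeta\le1/\eps)\le\eps$. By Step~2, it can be chosen independently of $V'$. Let $\mathbb Q_\eps$ be the corresponding law of $V_{\cdot\wedge\zeta}$. Now let $\eps\downarrow0$ and apply Lemma~\ref{lem:stability}(a) to $V$. Every joint limit point satisfies (i) and (ii).
\end{proof}

\subsection{The capacity argument}

We now show that an instantaneously reflected solution coincides with the solution that dominates it.

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:wellposed}]
Let $(V',M',L')$ be instantaneously reflected, and take the coupling of Proposition~\ref{prop:coupling}. It suffices to prove $U=0$, because the law of $V'$ is then $\lim\mathbb Q_\eps$. The law of $V$ determines that of the triple: $M+L$ is a functional of $V$, and $L=\int\1_{\{V=0\}}\dd(M+L)$.

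Let $\sigma:=\dd L-\dd L'$, and let $\sigma^+\le\dd L$ be its positive part. Put
\[
 I_\delta(t):=\frac1{\log(1/\delta)}\int_0^t\frac{\sigma^+(\dd s)}{(t-s+\delta)^\alpha}.
\]
Fix $t_0$. Let $\Xi$ and $\Xi'$ be given by Lemma~\ref{lem:backward} for the two solutions, on $[0,t_0+1]$.

\emph{Step 1: almost surely, $I_\delta(t)\to0$ for $\dd L'$-almost every $t$.} Under the regular conditional law given $(V',M',L')$, the measure $\dd L'$ is deterministic. Inequality \eqref{eq:super} applies to $U$ under this law, with $v_0=\eta=0$ and $D=L-L'-b\int U$. Integrate it against $\dd L'_t$ and use Fatou's lemma along integer $\theta$. Almost surely, for $\dd L'$-almost every $t$,
\begin{equation}\label{eq:finite-potential}
 U_t=0\quad\Longrightarrow\quad\liminf_{\theta\to\infty}\int_0^t\psi_\theta(t-s)\,\sigma(\dd s)<\infty .
\end{equation}

Reparametrize time by $t+L_t+L'_t$ and apply Lebesgue's differentiation theorem. For $\dd L'$-almost every $t$ there is a finite $d(t)$ such that, as $u\downarrow0$,
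\[
 \frac{\sigma((t-u,t])}{L'_t-L'_{t-u}}\to d(t),\qquad
 \frac{\sigma^+((t-u,t])}{L'_t-L'_{t-u}}\to d(t)^+ .
\]
A decreasing kernel is a mixture of indicators of intervals $[0,u)$. Inequalities between these masses for small $u$ therefore transfer to the integrals of our kernels, up to an error bounded in $\theta$ and $\delta$.

If $d(t)\le0$, then $\limsup I_\delta(t)\le\eps\,\Xi'$ for every $\eps>0$, by Lemma~\ref{lem:backward}. If $d(t)>0$, then $t\in\supp\dd L$, so $V_t=U_t=0$. In this case
\[
 \int_0^t\psi_\theta(t-s)\,\sigma(\dd s)\ge\frac{d(t)}2\int_0^t\psi_\theta(t-s)\dd L'_s-C(t).
\]
By \eqref{eq:finite-potential}, $\int_0^t(t-s)^{-\alpha}\dd L'_s$ is finite. So is $\int_0^t(t-s)^{-\alpha}\sigma^+(\dd s)$, and again $I_\delta(t)\to0$.

Since $I_\delta\le\Xi$ and $\E[\Xi L'_{t_0+1}]<\infty$, dominated convergence gives
\begin{equation}\label{eq:energy}
 \E\int_0^{t_0+1}I_\delta(t)\dd L'_t\longrightarrow0 .
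\end{equation}

\emph{Step 2: the same double integral in the other order.} We have $(u+\delta)^{-\alpha}\ge c\int_\delta^1\ell^{-1-\alpha}\1_{\{u\le\ell\}}\dd\ell$. The distribution function of $\sigma^+$ is continuous and adapted, so \eqref{eq:forward} may be integrated against it. Writing $\Theta'$ for the functional of $V'$, the expectation in \eqref{eq:energy} is at least
\[
 c\,\E\int_0^{t_0}\Bigl(\frac1{\log(1/\delta)}\int_\delta^1e^{-C\Theta'_s(\ell)}\frac{\dd\ell}\ell\Bigr)\sigma^+(\dd s).
\]
The measure $\sigma^+$ is carried by the zeros of $V$, which are zeros of $V'$. By Jensen's inequality, \eqref{eq:average} and Fatou's lemma, the lower limit of this expression is at least $c\,\E[e^{-C\Xi'}\sigma^+([0,t_0])]$. Hence $\sigma^+=0$.

Now $U=K*(-bU\dd t+\dd M''+\sigma)\le K*\dd M''$, so $\E U_t\le0$. Since $U\ge0$, we conclude that $U=0$.
\end{proof}

The same two lemmas determine the size of the zero set.

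\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
By \eqref{eq:forward}, $\E L_t>0$, and for every $B$,
\begin{equation}\label{eq:low-time}
 \int_0^t\Pb(\Theta_s(\ell)\le B)\dd s\le C_B\,\ell^{1-\alpha},\qquad\ell\le1 .
\end{equation}
Fix $\eps\in(0,1)$ and work on $\{\Xi\le B\}$. Consider times $s\in[\delta^{1-\eps},t]$ with $V_s\le\delta^{2H}$. If $v_0>0$, then $V$ is positive near time zero, and we may also require $s\ge1/B$. Since
$\int_0^w\ell^{-1-\alpha}(\bvp(w-\ell)-\bvp(w))\dd\ell=Cw^{-2\alpha}$, estimate \eqref{eq:backward} gives
\[
 \int_\delta^{\delta^{1-\eps}}\Theta_{s-\ell}(\ell)\frac{\dd\ell}\ell
 \le C+C\int_\delta^\infty w^{-2\alpha}V_{s-w}\dd w\le C_B\log\frac1\delta .
\]
Thus $\Theta_{s-\ell}(\ell)\le2C_B/\eps$ for at least half of these $\ell$, in logarithmic measure. By \eqref{eq:low-time}, the set of such $s$ has expected measure $O(\delta^{(1-\eps)(1-\alpha)})$. Summing over dyadic $\delta$ proves that $V^{-p}$ is integrable when $2Hp<1-\alpha$, that is, when $p<p_H$.

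At every zero $s>0$, \eqref{eq:backward} gives $\liminf_{\ell\downarrow0}\ell^{-2\alpha}\int_{s-\ell}^sV<\infty$. By Jensen's inequality, $\limsup_{\ell\downarrow0}\ell^{2Hp-1}\int_{s-\ell}^sV^{-p}>0$. If $V^{-p}$ is integrable and $2Hp<1$, the density theorem \cite[Theorem~6.9]{Mattila} therefore bounds the dimension of the zero set by $1-2Hp$. Letting $p\uparrow p_H$ gives the upper bound $\alpha$.

Lemma~\ref{lem:backward} also gives $L_s-L_{s-\delta}\le C\Xi\delta^\alpha\log(1/\delta)$. On $\{L_t>0\}$, the mass distribution principle shows that the dimension is at least $\alpha$. By the previous paragraph, this excludes integrability for $p>p_H$.
\end{proof}

\section{Inhibition at every scale}\label{sec:scales}

We return to the Hawkes process and show that its limit points spend no time at zero. The process is not monotone in its history, so all estimates are proved uniformly over states. Unless indicated otherwise, constants and the meaning of ``large'' depend only on $h$. We fix $\gamma:=(1+\alpha)/2\in(\alpha,1)$.

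\subsection{Pending input}

For $y\ge t\ge0$, define
\[
 g_t(y):=\mu+a\int_{(-\infty,t]}h(y-s)\dd N_s,\qquad
 g^*_t(y):=\mu+\int_{(-\infty,t]}\frac{\dd N_s}{(1+y-s)^{1+\alpha}},\qquad
 S^\ell_t:=\int_t^{t+\ell}g_t(y)\dd y .
\]
Thus $S_t^\ell$ is the input that the past sends to the next $\ell$ units of time. Choose $A\ge1$ with $h(u)\ge c(1+u)^{-1-\alpha}$ for $u\ge A$. Since $\min_{[0,A]}\bh>0$, the integral $\int_u^{u+\ell}h$ is comparable to $\int_u^{u+\ell}(1+v)^{-1-\alpha}\dd v$, uniformly in $u\ge0$ and large $\ell$. Hence, for large $\ell$,
\begin{equation}\label{eq:g}
 |g_t|+|g_t'|\le Cg_t^*,\qquad g_t\ge cg_t^*\ \text{ on }[t+A,\infty),\qquad
 cS^\ell_t\le\int_t^{t+\ell}g_t^*\le CS^\ell_t .
\end{equation}
As $g_t^*$ is nonincreasing, $0\le g_t(t+\ell)\le CS_t^\ell/\ell$. Also $g_t(y)\ge g_0(y)$ for $y\ge t+A$.

The first estimate says that input or excess must produce events.

\begin{lemma}\label{lem:count}
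If $T$ is large and $k,y>0$ satisfy $(T^{-\alpha}+r)k\le cy$, then
\[
 \Pb\bigl(S_0^T+\cE_{2T}\ge y,\ N_{3T}\le k\bigr)\le C(k+1)/y^2 .
\]
\end{lemma}

\begin{proof}
Integrating $\lambda=x+x^-$ gives
\[
 a\int_{(0,t]}\bh(t-s)\dd N_s+rN_t=S^t_0+\cE_t+M_t .
\]
Average over $t\in[2T,3T]$ and use \eqref{eq:g}. This yields
\[
 c(S^T_0+\cE_{2T})\le C(T^{-\alpha}+r)N_{3T}+\|M\|_{3T}.
\]
On the event in question, $\|M\|_{3T}\ge c'y$. Apply Doob's inequality to $M$ stopped at event number $\lfloor k\rfloor+1$.
\end{proof}

The second estimate says that, with little input and little excess, the process is usually inactive at each much smaller scale.

\begin{lemma}\label{lem:extinction}
There is $C_1\ge1$ such that, for large $\ell$, all $T\ge\ell$, all $\beta\ge(\ell/T)^{\gamma-\alpha}$ and all stopping times $\zeta\le T$,
\[
 \E\Leb\{t\le\zeta:S^\ell_t\ge\beta\ell^\alpha\}\le C_1T^{1-\alpha}\bigl(S_0^T+\E\cE_\zeta\bigr).
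\]
\end{lemma}

\begin{proof}
Fix $t\le T$. With a constant $B\ge1$ chosen below, put
\[
 \phi(y):=BT^{\gamma-\alpha}\bigl((t-y)^++\ell\bigr)^{-\gamma}\1_{\{y\le t+\ell\}},\qquad
 \Phi_s:=\int_s^{t+\ell}\phi(y)g_s(y)\dd y,\quad s\le t.
\]
The function $\phi$ is nondecreasing up to $t+\ell$, and $g_s$ can be negative only on $[s,s+A]$. For large $\ell$ this gives
\[
 \Phi_s\ge\phi(s)\Bigl(S_s^{t+\ell-s}-\frac C\ell\int_s^{s+A}g_s^*\Bigr)\ge0 .
\]
Moreover, $\dd\Phi_s=-\phi(s)x_s\dd s+\Delta(s)\dd N_s$, where $\Delta(s):=a\int_s^{t+\ell}\phi(y)h(y-s)\dd y$.

Let $u:=t-s+\ell\le2T$. For $0\le y-s\le u/2$ we have $|\phi(y)-\phi(s)|\le C\phi(s)(y-s)/u$. For the other $y$ we use $|h(y-s)|\le Cu^{-1-\alpha}$ and $\int_s^{t+\ell}\phi\le Cu\phi(s)$. Since $\int_0^uh<1$, we get
\[
 \Delta(s)\le\phi(s)(1+Cu^{-\alpha})\le\phi(s)+\tfrac12\phi(s)^2,
\]
once $B$ is large. Hence $1-e^{-\Delta(s)}\le\phi(s)$. The drift of the bounded process $1-e^{-\Phi_s}$ is therefore
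\[
 e^{-\Phi_s}\bigl[\lambda_s(1-e^{-\Delta(s)}-\phi(s))+\phi(s)x_s^-\bigr]\le\phi(s)x_s^- .
\]
If $S_t^\ell\ge\beta\ell^\alpha$, then $\Phi_t\ge1$. Optional stopping gives
\[
 (1-e^{-1})\,\Pb(t\le\zeta,\ S^\ell_t\ge\beta\ell^\alpha)\le\Phi_0+\E\int_0^{t\wedge\zeta}\phi(s)\dd\cE_s .
\]
For fixed $y$, the integral of $\phi(y)$ over $t\in[0,T]$ is at most $CT^{1-\alpha}$. Since $\int_0^{2T}|g_0|\le CS_0^T$, integration in $t$ completes the proof.
\end{proof}

From now on, $\beta:=1/(16C_1)$ and $\Lambda_0:=\beta^{-1/(\gamma-\alpha)}$. Lemma~\ref{lem:extinction} then applies whenever $T\ge\Lambda_0\ell$. A time $t$ is \emph{$\ell$-quiet} if $S_t^\ell<\beta\ell^\alpha$, and \emph{$\ell$-active} otherwise. A state has \emph{size $\ell$} if $\beta\ell^\alpha\le S_0^\ell\le2\beta\ell^\alpha$. A scale $\ell$ is \emph{admissible} if $r\ell^\alpha\le1$ and $\ell\ge\ell_*$, where $\ell_*>2A$ is a large constant with $\beta\ell_*^\alpha\ge1$.

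Lemma~\ref{lem:count} with $T=\ell/12$ provides $c_3>0$ such that, for admissible $\ell$,
\begin{equation}\label{eq:burst}
 \Pb(N_{\ell/4}\ge c_3\ell^{2\alpha})\ge\tfrac34\qquad\text{if time $0$ is $\ell$-active}.
\end{equation}

The third estimate bounds the input that can arrive before the process becomes active.

\begin{lemma}\label{lem:hitting}
Let $\ell$ be admissible and let $\tau$ be the first $\ell$-active time. The jumps of $S^\ell$ lie in $(0,1)$. For some $\chi>0$, the process $\exp(\chi S^\ell_{t\wedge\tau})$ is a bounded submartingale. Moreover,
\begin{equation}\label{eq:hitting}
 \E\int_0^\tau\bigl(g_t(t+\ell)+\ell^{-\alpha}\lambda_t\bigr)\dd t\le C_0\ell^\alpha .
\end{equation}
In particular, $\Pb(\tau\le D)\ge1/2$ if $g_0\ge2C_0\ell^\alpha/D$ on $[\ell,D+\ell]$.
\end{lemma}

\begin{proof}
We have $\dd S^\ell_t=(1-\delta)\dd N_t+(g_t(t+\ell)+x_t^--\lambda_t)\dd t$, where $\delta:=r+a\bh(\ell)$ satisfies $0<\delta\le\min(3/4,C\ell^{-\alpha})$. Let $\chi$ be a large constant times $\ell^{-\alpha}$. Then
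\[
 e^{\chi(1-\delta)}-1-\chi\ge\chi^2/32-\chi\delta\ge\chi\ell^{-\alpha}.
\]
Since $S^\ell\ge0$, the drift of $e^{\chi S^\ell}$ is at least $\chi$ times the integrand in \eqref{eq:hitting}. If $\tau>0$, then $\chi S^\ell\le C$ on $[0,\tau]$. Optional stopping gives \eqref{eq:hitting}. Under the last hypothesis, \eqref{eq:hitting} gives $\E[\tau\wedge D]\le D/2$.
\end{proof}

\subsection{The renormalization inequality}

In the rest of this section, $h$ has inhibition. For $\ell\ge\ell_*$, define
\[
 \eps(\ell):=\inf\ \ell^{-\alpha}\,\E[\cE_\ell\wedge\ell^\alpha],
\]
where the infimum is over all states of size $\ell$ with $r\ell^\alpha\le1$. The presence of inhibition enters the whole argument only through the following lemma.

\begin{lemma}\label{lem:seed}
The function $\eps(\ell)$ is bounded away from zero on bounded subsets of $[\ell_*,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, the functions $g_0$ of the states concerned are uniformly bounded and Lipschitz on $[0,\ell_*]$, and $g_0(A)$ is bounded below. If the lemma fails, there is a sequence of states along which $\E[\cE_{\ell_*}\wedge1]\to0$ and $(a,g_0)$ converges to some $(a,g)$ with $g(A)>0$.

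A configuration $t_1<\dots<t_k$ in $(0,\ell_*)$ has density $\prod_ix_{t_i}^+\exp(-\int_0^{\ell_*}x^+)$. This density and the excess are continuous in $(a,g,t_1,\dots,t_k)$. Call the configuration feasible for $(a,g)$ if all $x_{t_i}$ are positive. By Fatou's lemma and continuity, $x\ge0$ on $(0,\ell_*)$ for every feasible configuration.

Suppose $h(0)\ge0$. Any number $k$ of events placed close enough to time $A$ is feasible. Choose $u\in(0,A)$ with $h(u)<0$. Then $x_{A+u}<0$ for large $k$, a contradiction.

Suppose $h(0)<0$. Take a feasible configuration and a time $t$ after its last event. Add events in quick succession after $t$ for as long as $x$ is positive. Each lowers $x$ by $a|h(0)|$, so $x$ becomes negative unless $x_t$ is an integer multiple of $a|h(0)|$. By continuity, $x$ is constant after the last event of every feasible configuration. The empty configuration shows that $g$ is a positive constant. A single early event then shows that $h$ is constant on $[0,A]$. This contradicts $h(0)<0<h(A)$.
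\end{proof}

The next proposition is the central estimate. It shows that the excess never becomes negligible on the natural scale $\ell^\alpha$.

\begin{proposition}\label{prop:renorm}
There are $\eps_1>0$ and an integer $d\ge1$ such that
\begin{equation}\label{eq:renorm}
 \eps(n)\ge\min\{\eps_1,\eps(4^{-d}n)\}\qquad\text{for all real }n\ge4^d\ell_* .
\end{equation}
Consequently, there is $p_*>0$ such that $\Pb(\cE_\ell\ge p_*\ell^\alpha)\ge p_*$ for every admissible $\ell$ and every state of size $\ell$.
\end{proposition}

\begin{proof}
Take a state of size $n$, with $n$ admissible. Put $\zeta:=n\wedge\inf\{t:\cE_t\ge n^\alpha\}$ and $\eps:=n^{-\alpha}\E\cE_\zeta$. Note that $\cE_\zeta=\cE_n\wedge n^\alpha$ and $\Pb(\zeta<n)\le\eps$. We assume $\eps\le\eps_1$ and prove $\eps\ge\eps(4^{-d}n)$. All scales below belong to $\{4^{-i}n:0\le i\le d\}$.

For a scale $\ell$, let $\sigma_1$ be the first time at which the state has size $\ell$, and let $\sigma_{j+1}$ be the first such time from $\sigma_j+\ell$ on. Define
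\[
 u(\ell):=\ell^\alpha\,\E\#\{j:\sigma_j<\zeta\},\qquad
 I(\ell,\ell'):=(\ell')^{-1-\alpha}\,\E\int_0^\zeta\1_{\{t\text{ is $\ell$-quiet}\}}N(t-\ell',t-\ell'/4]\dd t .
\]

\emph{Step 1: input at quiet times creates visits.} On $[0,\sigma_1)$ and on each $[\sigma_j+\ell,\sigma_{j+1})$, either all times are $\ell$-quiet or none is. This is because $S^\ell$ cannot jump over $[\beta\ell^\alpha,2\beta\ell^\alpha]$. By \eqref{eq:hitting}, each of these intervals contributes at most $C_0\ell^\alpha$, in conditional mean, to the integral of $g_t(t+\ell)$ over quiet times. Each $[\sigma_j,\sigma_j+\ell]$ contributes at most $C\ell^\alpha$, since $g_t(t+\ell)\le C\ell^{\alpha-1}$ at quiet times. By \eqref{eq:g},
\[
 g_t(t+\ell)\ge c\sum_{\ell'\ge\ell}(\ell')^{-1-\alpha}N(t-\ell',t-\ell'/4].
\]
Therefore
\begin{equation}\label{eq:step1}
 \sum_{\ell'\ge\ell}I(\ell,\ell')\le C\bigl(u(\ell)+\ell^\alpha\bigr).
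\end{equation}

\emph{Step 2: each visit sends input to quiet times.} Let $\ell'\ge\Lambda_0\ell$. Consider any state of size $\ell'$ and any stopping time $\zeta'\le\ell'$. For $t\in[\ell'/2,\ell']$ we have $N(t-\ell',t-\ell'/4]\ge N_{\ell'/4}$. By \eqref{eq:burst} and Lemma~\ref{lem:extinction} with $T=\ell'$,
\begin{align*}
 &(\ell')^{-1-\alpha}\,\E\int_0^{\zeta'}\1_{\{t\text{ is $\ell$-quiet}\}}N(t-\ell',t-\ell'/4]\dd t\\
 &\qquad\ge c_3(\ell')^{\alpha-1}\Bigl[\frac{\ell'}2\Bigl(\frac34-\Pb(\zeta'<\ell')\Bigr)
   -C_1(\ell')^{1-\alpha}\bigl(2\beta(\ell')^\alpha+\E\cE_{\zeta'}\bigr)\Bigr]\\
 &\qquad\ge c_3\Bigl[(\ell')^\alpha\Bigl(\frac14-\Pb(\zeta'<\ell')\Bigr)-C_1\E\cE_{\zeta'}\Bigr].
\end{align*}
Applied at time zero with $\ell'=n$, this gives
\begin{equation}\label{eq:step2a}
 I(\ell,n)\ge c_3\bigl(\tfrac14-\eps-C_1\eps\bigr)n^\alpha,\qquad n\ge\Lambda_0\ell .
\end{equation}
Next apply it at every visit at scale $\ell'$ before $\zeta$. The corresponding intervals are disjoint, and at most one of them is cut by $\zeta$. Summing gives
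\begin{equation}\label{eq:step2b}
 I(\ell,\ell')\ge c_3\bigl(\tfrac14u(\ell')-(\ell')^\alpha-C_1\eps n^\alpha\bigr),\qquad\ell'\ge\Lambda_0\ell .
\end{equation}

\emph{Step 3: the scales add up.} For small $\eps_1$, \eqref{eq:step1} and \eqref{eq:step2a} give $u(\ell')\ge cn^\alpha$ for all $\ell'\le n/C$. After decreasing $\eps_1$, \eqref{eq:step2b} gives $I(\ell,\ell')\ge c'n^\alpha$ whenever $\Lambda_0\ell\le\ell'\le n/C'$. None of these constants depends on $d$. For $\ell:=4^{-d}n$ there are at least $d-C''$ such scales $\ell'$. By \eqref{eq:step1}, we can fix $d$ so that $u(\ell)\ge3n^\alpha$.

\emph{Step 4: each visit produces excess.} Sum $(\cE_{\sigma_j+\ell}-\cE_{\sigma_j})\wedge\ell^\alpha$ over the $j$ with $\sigma_j<\zeta$ and $\sigma_j+\ell\le n$. The second restriction removes at most one index, so the mean of the sum is at least $\eps(\ell)(u(\ell)-\ell^\alpha)\ge2\eps(\ell)n^\alpha$. The sum is at most $\cE_\zeta$ if $\zeta=n$. Otherwise it is at most $n^\alpha+\ell^\alpha\le2\cE_\zeta$. Hence $\eps(\ell)\le\eps$, which proves \eqref{eq:renorm}.

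By Lemma~\ref{lem:seed} and induction, $\inf_\ell\eps(\ell)>0$. The last assertion holds with $p_*$ equal to half of this infimum.
\end{proof}

\subsection{Quiet time and the proof of the limit theorem}

Immigration during quiet periods starts bursts of all sizes. Their excesses have a tail of order $1/v$, which gives a logarithmic amplification. Given $T,m>0$, put
\[
 \ell_j:=(m/j)^{1/\alpha},\qquad Q_j:=\frac1T\Leb\{t\le T:t\text{ is $\ell_j$-quiet}\}.
\]

\begin{proposition}\label{prop:amplify}
For every $q\in(0,1)$ there is $c_q>0$ with the following property. Let $B\ge1$, and let $n$ be large in terms of $q$ and $B$. Suppose that
\[
 g_0\ge m/T\ \text{ on }[A,2T],\qquad \ell_*^\alpha n^{1/\gamma}\le m\le B\min(T^\alpha,1/r).
\]
Then, with probability at least $1-e^{-c_qn}$,
\[
 \cE_{2T}\ge c_q\,m\sum_{n\le j\le n^{1/\gamma}}\frac1j\,\1_{\{Q_j\ge q\}} .
\]
\end{proposition}

\begin{proof}
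Fix $j$ in the stated range. For large $n$, the scale $\ell_j$ is admissible, and $\ell_j\le\ell_n\le T/j$ because $\gamma>\alpha$. Put $D:=2C_0T/j$. Start a trial at the infimum of the $\ell_j$-quiet times. Wait for time $D+3T/j$, start the next trial at the infimum of the remaining quiet times, and so on. A trial starting at $s\le T$ succeeds if some interval of length $\ell_j$ in $[s,s+D+\ell_j]$ carries excess at least $p_*m/j$. Trials starting after $T$ are declared successful.

Consider a trial starting by time $T$. By Lemma~\ref{lem:hitting}, a state of size $\ell_j$ is reached within time $D$ with conditional probability at least $1/2$. By Proposition~\ref{prop:renorm}, the trial succeeds with conditional probability at least $p_*/2$. If $Q_j\ge q$, then at least $qj/(2C_0+3)$ trials start by time $T$. By the Azuma--Hoeffding inequality, outside an event of probability $e^{-cj}$, at least $cj$ of them succeed. Here $c$ depends on $q$.

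Partition $[0,2T]$ into cells of length $\ell_n$, the same for all $j$. A successful interval lies in the union of two adjacent cells, and different trials for the same $j$ use different cells. Thus, if $Q_j\ge q$, at least $cj$ cells carry excess at least $v_j:=p_*m/(2j)$. Outside the union of the exceptional events,
\[
 \cE_{2T}=\int_0^\infty\#\{\text{cells with excess}\ge v\}\dd v
 \ge\sum_{n\le j\le n^{1/\gamma}}cj\,(v_j-v_{j+1})\1_{\{Q_j\ge q\}} .
\]
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of existence in Theorem~\ref{thm:wellposed}]
By Proposition~\ref{prop:tight}, it suffices to identify a subsequential limit $(V,M,L)$. We may assume almost sure convergence. The count converges because $T^{-2\alpha}N_{T\cdot}=\int V^T+T^{-\alpha}M^T$. If $h\ge0$, then $L^T=0$ and the limit is rough Heston.

Suppose that $h$ has inhibition. Fix $t>0$ and $q\in(0,1)$, and apply Proposition~\ref{prop:amplify} with horizon $Tt$ and $m=\mu_TTt\sim\eta tT^\alpha$. Then $\ell_j/T\to\delta_j:=(\eta t/j)^{1/\alpha}$. Since $T^\alpha\bh(T\cdot)\to\bvp$ in $L^1_{\rm loc}$, the function $s\mapsto\ell_j^{-\alpha}S^{\ell_j}_{Ts}$ converges to $s\mapsto\Theta_s(\delta_j)$ in $L^1(0,t)$. Hence
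\[
 \liminf_{T\to\infty}Q_j\ge Q^\infty_j:=\frac1t\Leb\{s\le t:\Theta_s(\delta_j)<\beta\}.
\]
For some $c>0$ and all large $n$, the proposition therefore gives
\[
 \Pb\Bigl(\inf_{j\ge n}Q^\infty_j>q,\ L_{2t}<c\log n\Bigr)\le e^{-c_qn}.
\]
By Lemma~\ref{lem:forward}(i), Fubini's theorem and Fatou's lemma, $\liminf_jQ_j^\infty\ge t^{-1}\Leb\{s\le t:V_s=0\}$ almost surely. Since $L_{2t}$ is finite, letting $n\to\infty$ gives $\Leb\{s\le t:V_s=0\}\le qt$ almost surely. As $q$ is arbitrary, the limit is instantaneously reflected.

Such a solution therefore exists, by Remark~\ref{rem:examples}. Its law is unique by Section~\ref{sec:unique}, so the whole family converges.
\end{proof}

\section{Calendar collapse and self-sustained activity}\label{sec:collapse}

Small excess implies much quiet time by Lemma~\ref{lem:extinction}, while quiet time implies large excess by Proposition~\ref{prop:amplify}. Both remaining theorems follow from combining these facts.

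\begin{lemma}\label{lem:excess}
Let $h$ have inhibition. Consider a sequence of states and of numbers $T,m,y>0$ such that $g_0\ge m/T$ on $[A,2T]$, $m\to\infty$, and $y/m$, $rm$ and $m/T^\alpha$ are bounded. Then
\[
 \Pb(\cE_{2T}<y)\le4C_1T^{-\alpha}(S_0^T+y)+o(1).
\]
\end{lemma}

\begin{proof}
Fix a large $n$, and put $\delta:=C_1T^{-\alpha}(S_0^T+y)$. Apply Lemma~\ref{lem:extinction}, stopping when $\cE$ reaches $y$. It gives $\Pb(Q_j<1/2,\ \cE_{2T}<y)\le2\delta$ for $n\le j\le n^{1/\gamma}$. By Markov's inequality, on $\{\cE_{2T}<y\}$ and outside an event of probability $4\delta$, the indices with $Q_j\ge1/2$ carry at least half of $\sum1/j$. Outside a further event of probability $e^{-cn}$, Proposition~\ref{prop:amplify} then gives $\cE_{2T}\ge cm\log n>y$, a contradiction. Since $n$ can be arbitrarily large, the lemma follows.
\end{proof}

\subsection{The inverse Gaussian regime}

\begin{proof}[Proof of Theorem~\ref{thm:IG}]
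(i) Let $\overline X^T$ be $r_T^2$ times the rescaled count in which every family is placed at the arrival time of its immigrant. By \cite[Lemma~4.2]{WXZ}, which makes no assumption on the delays, $\overline X^T$ converges to the stated IG subordinator. As in the proof of \cite[Lemma~5.1]{WXZ}, Campbell's formula gives
\[
 \E\bigl|\overline X_t^T-r_T^2N_{Tt}\bigr|=T\mu_Tr_T\int_0^t\Pb(D_T>Tw)\dd w,
 \qquad \E e^{-zD_T}=\frac{r_T}{1-a_T\widehat h(z)},
\]
where $D_T$ has the normalized expected age distribution of a family. Since $1-\widehat h(1/T)\sim T^{-\alpha}=o(r_T)$, we have $D_T/T\to0$ in probability. The error vanishes, so the finite-dimensional distributions converge. For nondecreasing processes this implies $M_1$ convergence \cite[Theorem~3.7]{WXZ}.

(ii) Put $T':=Tt/3$ and $m:=\mu_TT'$. Then $S_0^{T'}=m$, $r_Tm\to\vartheta t/3$, and $m=o(T^\alpha)$. For every $B$, Lemma~\ref{lem:excess} gives $\Pb(\cE_{2T'}<B/r_T)\to0$. Given $B_0$, apply Lemma~\ref{lem:count} with $k=B_0/r_T^2$ and $y=B/r_T$, where $B$ is large. We obtain
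\[
 \limsup_{T\to\infty}\Pb(r_T^2N_{Tt}\le B_0)\le CB_0/B^2 .
\]
Now let $B\to\infty$.
\end{proof}

\subsection{Survival below the linear critical point}

The estimates above reach the scale $r^{-1/\alpha}$. At that scale they provide the starting point of an induction that no longer involves $r$.

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
Let $\Lambda$ be a large constant, fixed below. Let $T$ be large in terms of $\Lambda$, assume $rT^\alpha\le1$, and put $\ell:=T/\Lambda$. ``Active'' will mean $\ell$-active. We repeatedly use the following consequence of \eqref{eq:g}: if $y\ge t+A$ and $n$ events have occurred in $[y-D,t]$, then $g_t(y)\ge cnD^{-1-\alpha}$.

\emph{Step 1: the starting scale.} There is $c_4>0$, independent of $\Lambda$, such that
\begin{equation}\label{eq:start}
 \Pb(N_{4T}\ge c_4T^{2\alpha})\ge\tfrac38\qquad\text{if time $0$ is active}.
\end{equation}
Indeed, by \eqref{eq:burst}, with probability at least $3/4$ the state at time $\ell/4$ satisfies $g_0\ge m/T$ on $[A,2T]$, where $m=c\Lambda^{-2\alpha}T^\alpha$. Restart there and put $y:=T^\alpha/(40C_1)$. Either $S_0^T\ge y$, or Lemma~\ref{lem:excess} gives $\Pb(\cE_{2T}<y)\le1/4$ for large $T$, uniformly over such states. In both cases, Lemma~\ref{lem:count} gives $\Pb(N_{3T}\ge c_4T^{2\alpha})\ge1/2$ for a small $c_4$. This proves \eqref{eq:start}.

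\emph{Step 2: induction.} For a large integer $w$, put $w_k:=w+k$ and
\[
 D_0:=4T,\quad n_0:=c_4T^{2\alpha},\quad D_{k+1}:=w_kD_k,\quad n_{k+1}:=\frac{w_kn_k}{100},\quad
 \varrho_k:=\frac{2C_0\ell^\alpha}{D_k}.
\]
Consider the following two statements.
\begin{itemize}[leftmargin=4em]
\item[$(\mathrm S_k)$] If time $0$ is active, then $\Pb(N_{D_k}\ge n_k)\ge1/4$.
\item[$(\mathrm F_k)$] If $g_0\ge\varrho_k$ on $[A,D_{k+1}]$, then $\Pb(N_{D_{k+1}/2}\ge n_{k+1})\ge1-e^{-c_5w_k}$.
\end{itemize}
The first implies the second, with an absolute constant $c_5$. To see this, take $\lfloor w_k/4\rfloor$ consecutive blocks of length $2D_k$. By Lemma~\ref{lem:hitting} and $(\mathrm S_k)$, each block contains at least $n_k$ events with conditional probability at least $1/8$. The Azuma--Hoeffding inequality gives $(\mathrm F_k)$.

Fix $w$ so that $\sum_ke^{-c_5w_k}\le1/8$ and $w^{1-\alpha}\ge200$. Then $n_kD_k^{-\alpha}\ell^{-\alpha}\ge c\,2^k\Lambda^\alpha$. Since $w_k$ grows only linearly, we can fix $\Lambda$ so large that, for all $k$,
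\begin{equation}\label{eq:feed}
 c\,n_k(2D_{k+1})^{-1-\alpha}\ge\varrho_k,\qquad c\,n_{k+2}D_{k+2}^{-1-\alpha}\ge\varrho_k .
\end{equation}
By the first inequality, on $\{N_{D_k}\ge n_k\}$ the state at time $D_k$ satisfies the hypothesis of $(\mathrm F_k)$. Starting from \eqref{eq:start}, induction now gives, when time $0$ is active,
\[
 \Pb(N_{D_i}\ge n_i\text{ for all }i\le k)\ge\frac38-\sum_{i<k}e^{-c_5w_i}\ge\frac14 .
\]
Thus $(\mathrm S_k)$ and $(\mathrm F_k)$ hold for every $k$, and an active state survives with probability at least $1/4$.

\emph{Step 3: proof of \textup{(i)}.} Fix a large $T$ as above, and put $a_*:=1-T^{-\alpha}$. It remains to show that a single event leads to an active time with positive probability. Otherwise $\tau=\infty$ almost surely in Lemma~\ref{lem:hitting}. Then \eqref{eq:hitting} gives $N_\infty<\infty$, so $S^\ell_t\to0$. But $e^{\chi S^\ell}$ is a bounded submartingale starting above one, which is a contradiction.

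\emph{Step 4: proof of \textup{(ii)}.} Now take $T=r^{-1/\alpha}$. Choose $k$ with $\varrho_k\le\mu$, and let $t\ge D_{k+1}$. For $1\le i\le k+1$, put
\[
 E_i:=\{N(t-D_i,t-D_i/2]\ge n_i\}.
\]
By $(\mathrm F_k)$, $\Pb(E_{k+1}^c)\le e^{-c_5w_k}$. On $E_{i+1}$, the second inequality in \eqref{eq:feed} shows that $(\mathrm F_{i-1})$ applies at time $t-D_i$. Hence $\Pb(E_{i+1}\setminus E_i)\le e^{-c_5w_{i-1}}$, and so $\Pb(E_1)\ge7/8$. This holds for all large $t$. Therefore
\[
 \liminf_{t\to\infty}\frac{\E N_t}t\ge\frac{n_1}{D_1}=cT^{2H}=c\,r^{-2H/\alpha}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For tail indices in $(1/2,1)$, the rough Heston and inverse Gaussian limits of Hawkes processes depend on exact nonnegativity of the kernel. Truncation of the intensity happens only when activity is very low. A heavy-tailed kernel, however, sends input from bursts of every size into these periods, and inequality \eqref{eq:renorm} carries the effect to the macroscopic scale.

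Roughness itself survives. Within the class \eqref{eq:A1}--\eqref{eq:A2}, all kernels with inhibition lead to the same Volterra equation, with the same fractional kernel and with instantaneous reflection at zero. For volatility modeling, this gives an event-level foundation for a rough square-root variance that is positive at almost every time.

Several questions are not addressed here. Theorem~\ref{thm:survival} places the onset of survival strictly below net branching ratio one, but does not describe the scaling limit there. If the inhibition vanishes with $T$, intermediate boundary behavior may appear between the two cases of Theorem~\ref{thm:main}. Multitype systems with cross-inhibition and the hyper-rough range $\alpha\le1/2$ would also require new arguments.

\begin{thebibliography}{99}\small

\bibitem{AAR} E. Abi Jaber, E. Attal and M. Rosenbaum. From hyper roughness to jumps as $H\to-1/2$. \emph{Ann. Appl. Probab.} 36 (2026), 3635--3660.

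\bibitem{ALP} E. Abi Jaber, M. Larsson and S. Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.} 29 (2019), 3155--3200.

\bibitem{BJM} E. Bacry, T. Jaisson and J.-F. Muzy. Estimation of slowly decreasing Hawkes kernels: application to high-frequency order book dynamics. \emph{Quant. Finance} 16 (2016), 1179--1201.

\bibitem{BaM} E. Bacry and J.-F. Muzy. Second order statistics characterization of Hawkes processes and non-parametric estimation. arXiv:1401.0903.

\bibitem{BK} B. Baeumer and C. Kresin. Undecidability of stationarity for signed ReLU Hawkes processes. arXiv:2612.04766.

\bibitem{BMS} C. Barnes, L. Mytnik and Z. Sun. Wright--Fisher stochastic heat equations with irregular drifts. Preprint, 2024.

\bibitem{BJ} A. Bourdon and T. Jeannin. Moments in rough Bergomi and boundary attainment in rough Heston. arXiv:2606.07482.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24 (1996), 1563--1588.

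\bibitem{CCC} P. Cattiaux, L. Colombani and M. Costa. Limit theorems for Hawkes processes including inhibition. \emph{Stochastic Process. Appl.} 149 (2022), 404--426.

\bibitem{CGMT} M. Costa, C. Graham, L. Marsalle and V. C. Tran. Renewal in Hawkes processes with self-excitation and inhibition. \emph{Adv. Appl. Probab.} 52 (2020), 879--915.

\bibitem{EFR} O. El Euch, M. Fukasawa and M. Rosenbaum. The microstructural foundations of leverage effect and rough volatility. \emph{Finance Stoch.} 22 (2018), 241--280.

\bibitem{ER} O. El Euch and M. Rosenbaum. The characteristic function of rough Heston models. \emph{Math. Finance} 29 (2019), 3--38.

\bibitem{ES} H. J. Engelbert and W. Schmidt. On solutions of one-dimensional stochastic differential equations without drift. \emph{Z. Wahrsch. Verw. Gebiete} 68 (1985), 287--314.

\bibitem{FGW} M. Friesen, S. Gerhold and K. Wiedermann. Boundary behaviour of the Volterra square-root process. arXiv:2606.07290.

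\bibitem{GJR} J. Gatheral, T. Jaisson and M. Rosenbaum. Volatility is rough. \emph{Quant. Finance} 18 (2018), 933--949.

\bibitem{Hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58 (1971), 83--90.

\bibitem{HO} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11 (1974), 493--503.

\bibitem{HXZ} U. Horst, W. Xu and R. Zhang. Convergence of heavy-tailed Hawkes processes and the microstructure of rough volatility. arXiv:2312.08784.

\bibitem{JR15} T. Jaisson and M. Rosenbaum. Limit theorems for nearly unstable Hawkes processes. \emph{Ann. Appl. Probab.} 25 (2015), 600--631.

\bibitem{JR16} T. Jaisson and M. Rosenbaum. Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes. \emph{Ann. Appl. Probab.} 26 (2016), 2860--2882.

\bibitem{Mattila} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

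\bibitem{MMP} C. Mueller, L. Mytnik and E. Perkins. On the boundary of the support of super-Brownian motion. \emph{Ann. Probab.} 45 (2017), 3481--3534.

\bibitem{NS} C. M. Newman and L. S. Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. \emph{Comm. Math. Phys.} 104 (1986), 547--571.

\bibitem{NP} D. Nualart and \'E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} 93 (1992), 77--89.

\bibitem{WXZ} Y. Wang, W. Xu and L. Zhu. A Hawkes microfoundation for multitype inverse Gaussian subordinators. arXiv:2610.10525.

\bibitem{Xu} W. Xu. Scaling limit theorems for multivariate Hawkes processes and stochastic Volterra equations with measure kernel. arXiv:2412.14459.

\bibitem{Zit} G. \v Zitkovi\'c. A superprocess-based approach to rough CIR processes and Feller random measures. arXiv:2610.05675.

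\end{thebibliography}

\end{document}
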